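\documentclass[oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of a uniform diameter bound]
{A short proof of a uniform poly-log diameter bound for $SL_m(\Z/p^n\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime, let $m\geq 2$, and put
$G_n:=SL_m(\Z/p^n\Z)$. We give a short, self-contained proof that
\[ \diam(G_n,S)\leq C\cdot\log^3|G_n| \]
for all $n$ and all generating sets $S$ of $G_n$, where $C$ depends
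only on $p$ and $m$.

This contains a theorem of Dinai, who assumed $p\geq m$ and obtained
every exponent above $3$ for $m=2$ and every exponent above $4$ for
$m>2$. The proof needs only two relations of $\mathfrak{sl}_2$ and a
one-line commutator congruence. It treats all $m$ at once, and it
finds the short words efficiently.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ generate a finite group $G$. The \emph{length} $\ell(g)$ of
$g\in G$ is the least number of factors needed to write $g$ as a
product of elements of $S\cup S^{-1}$. Put
\[
\diam(G,S):=\max_{g\in G}\ell(g),\qquad
\diam_{worst}(G):=\max_{\langle S\rangle=G}\diam(G,S).
\]
Babai's conjecture \cite{BS} predicts that $\diam_{worst}(G)$ is
bounded by a polynomial in $\log|G|$ for non-abelian simple $G$. It is
known for groups of Lie type of bounded rank \cite{BGT,PS}.

Dinai \cite{Di1}, building on Gamburd and Shahshahani \cite{GS}, proved
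a bound of this kind for the groups $G_n=SL_m(\Z/p^n\Z)$. For fixed
$p>m\geq 2$ or $p=m>2$, he showed that
$\diam_{worst}(G_n)=O(\log^d|G_n|)$ for every $d>4$, and for every
$d>3$ if $m=2$. There are extensions to Chevalley groups and other
profinite groups \cite{Di2,Br}, and a representation-theoretic approach
\cite{Va}.

The purpose of this note is to give a simpler proof. It also gives a
little more: the prime is odd in all of Dinai's cases, so the following
statement contains his.

\begin{thm}\label{main}
Fix an odd prime $p$ and an integer $m\geq 2$, and let
$G_n:=SL_m(\Z/p^n\Z)$. Then
\[ \diam_{worst}(G_n)=O\left(\log^3|G_n|\right). \]
\end{thm}

As in \cite{GS,Di1}, we follow the Solovay--Kitaev method (see
\cite{KSV}): an element is corrected one congruence level at a time,
and level $k$ is reached by commutators from level about $k/2$. In
\cite{Di1,Di2,Br} the induction handles \emph{every} element of a
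level. If this takes $b$ commutators, then $b$ enters the exponent. So
one has to prove that every element of the Lie algebra is a sum of very
few brackets, and this is the main work in \cite{Di1}.

We run the induction only on the multiples of the matrices $E_{a,b}$
and $E_{a,a}-E_{b,b}$. Each of these is a \emph{single} bracket of two
matrices of the same family, so the induction closes up. A general
matrix is split into summands only after the induction is over, where
the number of summands affects just the constant. No lemma on the
number of brackets is then needed. Nor do we need the $p$-adic
logarithm or a separate argument for $m=2$.

Related ideas occur elsewhere. For real Lie groups, Kitaev, Shen and
Vyalyi \cite{KSV} suggest replacing nets by bases of the tangent space,
and Kuperberg \cite[Theorem 2.4]{Ku1} builds a frame at each scale (see
the discussion and correction in \cite[\S 2.1]{Ku2}). The closest
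relative of Proposition \ref{prop} that we know is in \cite{Ku2}, where
commutators give one word of quadratic length at each scale, which is
then aimed by conjugation. Eberhard, Maini, Sabatini and Tracey
\cite{EMST} carry short generating sets down the derived series of a
finite group. Their general bound is proportional to the largest
exponent of an abelian normal section, which for $G_n$ is at least
$p^{\lfloor n/2\rfloor}$, so it does not give Theorem \ref{main}. None
of these results is used below.

\section{Preliminaries}

Fix $p$, $m$, $n$ and a generating set $S$ of $G_n$. Logarithms are to
base $2$. We write $\{g,h\}:=g^{-1}h^{-1}gh$ for the group commutator
and $[A,B]:=AB-BA$ for the bracket of matrices.

Put $D:=p^{2m^2}$. The image of $G_n$ modulo $p^2$ has at most $D$
elements, and its Cayley graph with respect to the image of $S$ is
connected. Hence
\begin{equation}\label{base}
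\text{each $g\in G_n$ is congruent modulo $p^2$ to an element of length
at most $D$.}
\end{equation}
This is all that we use about $S$.

\begin{defn}
For $1\leq k\leq n$ let
$\Gamma_k:=\{g\in G_n: g\equiv I \pmod{p^k}\}$. For $1\leq k<n$ and
$A\in M_m(\F_p)$ let
\[ \Gamma_k(A):=\{g\in G_n:\ g\equiv I+p^kA \pmod{p^{k+1}}\}. \]
\end{defn}

Thus $\Gamma_n=\{I\}$ and $\Gamma_k(0)=\Gamma_{k+1}$. Since $2k\geq k+1$,
any matrices $X,Y$ over $\Z/p^n\Z$ satisfy, modulo $p^{k+1}$,
\[
\det(I+p^kX)\equiv 1+p^k\Tr X,\qquad
(I+p^kX)(I+p^kY)\equiv I+p^k(X+Y).
\]
Therefore
\begin{equation}\label{layer}
\Gamma_k=\bigcup_{\Tr A=0}\Gamma_k(A)
\qquad\text{and}\qquad
\Gamma_k(A)\,\Gamma_k(B)\subseteq\Gamma_k(A+B).
\end{equation}

\begin{defn}
Let $E_{a,b}$ be the matrix units and $H_{a,b}:=E_{a,a}-E_{b,b}$. Put
\[ \E:=\{\,tE_{a,b},\ tH_{a,b}\ :\ t\in\F_p,\ a\neq b\,\}
\subseteq M_m(\F_p). \]
\end{defn}

A matrix $(x_{a,b})\in M_m(\F_p)$ of trace zero is a sum of $m^2-1$
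members of $\E$:
\begin{equation}\label{basis}
(x_{a,b})=\sum_{a\neq b}x_{a,b}E_{a,b}+\sum_{a<m}x_{a,a}H_{a,m}.
\end{equation}

\section{Statement of the main results}

The first lemma is the property of $\E$ that drives the induction. The
second is the standard link between commutators and brackets, used also
in \cite{Di1,Di2,Br}.

\begin{lem}\label{bracket}
Every $A\in\E$ equals $[B,C]$ for some $B,C\in\E$.
\end{lem}

\begin{lem}\label{comm}
Let $i,j\geq 1$ and $i+j<n$. If $g\in\Gamma_i(B)$ and
$h\in\Gamma_j(C)$, then $\{g,h\}\in\Gamma_{i+j}([B,C])$.
\end{lem}

Together they provide short words at every level.

\begin{prop}\label{prop}
For $1\leq k<n$ and $A\in\E$, the set $\Gamma_k(A)$ contains an element
$w_k(A)$ of length at most $4Dk^2$.
\end{prop}

Summing over the levels gives an explicit form of Theorem \ref{main}.

\begin{thm}\label{explicit}
Let $p$ be an odd prime, $m\geq 2$ and $n\geq 1$. Every generating set
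$S$ of $G_n$ satisfies
\[ \diam(G_n,S)\leq 2m^2p^{2m^2}\,n^3. \]
\end{thm}

\section{Proofs}

\begin{proof}[Proof of Lemma \ref{bracket}]
We have
\[
tH_{a,b}=[\,tE_{a,b},\,E_{b,a}\,],\qquad
tE_{a,b}=[\,H_{a,b},\,\tfrac t2E_{a,b}\,].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{comm}]
Write $g=I+p^iX$ and $h=I+p^jY$, where $X,Y$ reduce to $B,C$ modulo
$p$. Then
\[ \{g,h\}=I+g^{-1}h^{-1}(gh-hg)=I+p^{i+j}\,g^{-1}h^{-1}[X,Y], \]
and $g^{-1}h^{-1}\equiv I\pmod p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
We construct $w_k(A)$ by induction on $k$, for all $A\in\E$ at once, so
that
\begin{equation}\label{length}
\ell(w_k(A))\leq 4^rD\quad\text{for every integer $r$ with }k\leq 2^r.
\end{equation}
This suffices, since the least such $r$ has $2^r<2k$.

Let $k=1$, and lift $t\in\F_p$ to an integer. The set
$\Gamma_1(tE_{a,b})$ contains $I+ptE_{a,b}$. The set
$\Gamma_1(tH_{a,b})$ contains the diagonal matrix with $1+pt$ in place
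$a$, $(1+pt)^{-1}$ in place $b$, and $1$ elsewhere. So $\Gamma_1(A)$ is
non-empty, and by \eqref{base} it contains an element $w_1(A)$ of length
at most $D$.

Let $k\geq 2$. Write $A=[B,C]$ as in Lemma \ref{bracket}, and put
\[ w_k(A):=\left\{w_{\lfloor k/2\rfloor}(B),\
w_{\lceil k/2\rceil}(C)\right\}. \]
This lies in $\Gamma_k(A)$ by Lemma \ref{comm}. If $k\leq 2^r$, then both
indices on the right are at most $2^{r-1}$, so the commutator has length
at most $4\cdot 4^{r-1}D$. This proves \eqref{length}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $g\in G_n$. By \eqref{base}, applied to $g^{-1}$, we can multiply $g$
on the right by an element of length at most $D$ to get
$g_1\in\Gamma_1$.

Suppose we have reached $g_k\in\Gamma_k$ with $k<n$. By \eqref{layer},
$g_k\in\Gamma_k(A)$ for some $A$ of trace zero. By \eqref{basis},
$-A=A_1+\dots+A_{m^2-1}$ with all $A_s\in\E$. By \eqref{layer} again,
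\[ g_{k+1}:=g_k\cdot w_k(A_1)\cdots w_k(A_{m^2-1})
\in\Gamma_k(0)=\Gamma_{k+1}. \]
The process ends with $g_n=I$, so the factors we have used multiply to
$g^{-1}$. By Proposition \ref{prop},
\[
\ell(g)=\ell(g^{-1})\leq D+(m^2-1)\sum_{k=1}^{n-1}4Dk^2
\leq 2m^2Dn^3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $G_n$ contains the $p^n$ matrices $I+xE_{1,2}$ with
$x\in\Z/p^n\Z$. Hence $n\leq\log|G_n|$, and Theorem \ref{explicit}
gives the result.
\end{proof}

\begin{rem}
Like the proof in \cite{Di1}, this one is an efficient algorithm. Fix
$p$ and $m$. Keep one generator from each residue class modulo $p^2$
that meets $S$, and find the words in \eqref{base} by a search of
bounded size. The table of all $w_k(A)$ has $O(n)$ entries, and each
entry with $k\geq 2$ is one commutator of earlier entries. Each step
from $g_k$ to $g_{k+1}$ reads off $A$ and performs $m^2-1$
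multiplications. So $O(n)$ matrix operations modulo $p^n$ produce a
straight-line program for $g$, which expands to a word of $O(n^3)$
letters.
\end{rem}

\begin{rem}
That $p$ is odd was used only in the second identity in the proof of
Lemma \ref{bracket}. If $m\geq 3$, that identity can be replaced by
$tE_{a,b}=[tE_{a,c},E_{c,b}]$ with $c\neq a,b$. Hence Theorems
\ref{main} and \ref{explicit} also hold for $p=2$ and $m\geq 3$.
\end{rem}

\end{document}
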